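\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ON}{\mathcal{O}_N}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\proj}[1]{\lvert #1\rangle\langle #1\rvert}
\newcommand{\cond}[1]{\parbox[t]{0.84\textwidth}{\raggedright #1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[The representations coming from wavelets]{Cuntz algebras, injective von Neumann algebras and the representations coming from wavelets of scale $N$}
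\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The filters $m_i$ of an orthonormal multiresolution wavelet of scale $N$ define a representation of the Cuntz algebra $\ON$ on $L^2(\R/\Z)$ by $(S_i\xi)(t)=m_i(t)\xi(Nt)$. We show that every representation of $\ON$ on a separable Hilbert space arises in this way, after composition with an automorphism which moves the generators arbitrarily little. The automorphism cannot be omitted. The commutants of wavelet representations are exactly the injective von Neumann algebras with separable predual, so types $\mathrm{II}_\infty$ and $\mathrm{III}$ occur. For filters satisfying a Dini condition in $L^1$ one obtains, in the same sense, exactly the finite direct sums of irreducible representations. The transition takes place at the modulus of continuity $1/\log(1/h)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Intr}

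In \cite{BrJo97}, Bratteli and Jorgensen attached a representation of the Cuntz algebra $\ON$ to each multiresolution wavelet of scale $N$. They left two basic questions open: which representations arise, and how do they decompose? We will determine all the possible decompositions, and answer the first question up to automorphisms of $\ON$. The passage from representations to wavelets occupies Sections \ref{Rule}--\ref{Auto}. The restrictions imposed by regularity of the wavelet are found in Section \ref{Dini}.

Fix an integer $N\ge2$. The algebra $\ON$ of \cite{Cun77} has generators $s_0,\dots,s_{N-1}$ and relations
\begin{equation}
s_i^*s_j=\delta_{ij}1,\qquad \sum_i s_is_i^*=1.
\end{equation}
All representations will be unital and act on nonzero separable Hilbert spaces. For a representation $\pi$ we write $S_i=\pi(s_i)$, and $S_I=S_{i_1}\cdots S_{i_n}$ for a word $I$. The commutant $\pi(\ON)'$ is the fixed point algebra of the endomorphism
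\begin{equation}\label{alpha}
\alpha(Y)=\sum_i S_iYS_i^*.
\end{equation}

Let $\T=\R/\Z$ and $\sigma(t)=Nt$. A \emph{filter system} is a tuple $m=(m_0,\dots,m_{N-1})$ of measurable functions on $\T$ for which the matrix $N^{-1/2}\bigl(m_i(t+k/N)\bigr)_{i,k}$ is unitary almost everywhere. It defines a representation $\pi_m$ on $L^2(\T)$ by
\begin{equation}\label{rep}
(S_i\xi)(t)=m_i(t)\,\xi(Nt).
\end{equation}
Put $\hat f(t)=\int f(x)e^{-2\pi ixt}\,dx$. We call $m$ a \emph{wavelet filter system}, and $\pi_m$ a \emph{wavelet representation}, if
\begin{equation}\label{father}
\sqrt N\hat\varphi(Nt)=m_0(t)\hat\varphi(t)
\end{equation}
for a father function $\varphi$. This means that the integer translates of $\varphi$ are orthonormal, and that the dilates by powers of $N$ of their closed span $\mathcal V_0$ have dense union and zero intersection in $L^2(\R)$. The mother functions $\psi_1,\dots,\psi_{N-1}$ given by $\sqrt N\hat\psi_i(Nt)=m_i(t)\hat\varphi(t)$ then generate an orthonormal wavelet basis \cite[Theorem 10.1]{BrJo97}.

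Let us review what is known. In any $\pi_m$ the unitary part of each $S_i$ has dimension at most one, and in a wavelet representation $S_0$ is a shift \cite[Theorem 3.1 and Corollary 10.3]{BrJo97}. Monomial filters were analyzed in \cite{BrJo99}. Using the theory of finitely correlated states in \cite{BJKW00}, Bratteli, Evans and Jorgensen proved that polynomial filters, and so compactly supported wavelets, give finite direct sums of irreducible representations \cite{BEJ00}. Irreducibility in this class is studied further in \cite{Jor01}. These arguments rest on a finite-dimensional cyclic subspace which is invariant under the $S_i^*$, and in general no such subspace exists. The question of the von Neumann type of $\pi_m$ is raised explicitly in \cite{Jor05}. We know of no earlier example of a wavelet representation with infinite-dimensional commutant.

We measure regularity by the integral modulus of continuity
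\begin{equation}
\omega_m(h)=\sup_{|u|\le h}\ \sum_i\int_\T|m_i(t+u)-m_i(t)|\,dt.
\end{equation}
Our main result is the following.

\begin{theorem}\label{ThmA}
Let $\pi$ be any representation of $\ON$, and let $\varepsilon>0$. There are an automorphism $\theta$ of $\ON$, with $\|\theta(s_i)-s_i\|<\varepsilon$ for all $i$, and a wavelet filter system $m$, such that $\pi\circ\theta$ is unitarily equivalent to $\pi_m$.

Furthermore, given any unbounded nondecreasing function $\lambda:[0,\infty)\to[1,\infty)$, one can arrange that $\hat\varphi,\hat\psi_1,\dots,\hat\psi_{N-1}$ vanish outside $[-N,N^2]$ and that
\begin{equation}\label{mod}
\omega_m(h)=O\left(\frac{\lambda(\log(1/h))}{\log(1/h)}\right),\qquad h\to0.
\end{equation}
\end{theorem}

Composition with $\theta$ changes neither the generated von Neumann algebra nor the lattice of subrepresentations. So every decomposition which is possible for $\ON$ is possible for a wavelet. More precisely:

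\begin{corollary}\label{CorA}
Up to isomorphism, the commutants of wavelet representations are exactly the injective von Neumann algebras with separable predual. The algebras $\pi_m(\ON)''$ are exactly the properly infinite ones among these. In particular, there are wavelet representations generating factors of type $\mathrm{II}_\infty$ and of each type $\mathrm{III}_\mu$, $0\le\mu\le1$.
\end{corollary}

Slightly more regularity than \eqref{mod} changes the answer.

\begin{theorem}\label{ThmB}
The following conditions on a representation $\pi$ of $\ON$ are equivalent.
\begin{align}
&\cond{$\pi$ is a finite direct sum of irreducible representations.}\label{B1}\\
&\cond{For some automorphism $\theta$, $\pi\circ\theta$ is unitarily equivalent to $\pi_m$, where $m$ is a filter system with $\int_0^1\omega_m(h)\,dh/h<\infty$.}\label{B2}\\
&\cond{For some automorphism $\theta$, $\pi\circ\theta$ is unitarily equivalent to $\pi_m$, where $m$ is a wavelet filter system with $\omega_m(h)=O(h^c)$ for some $c>0$.}\label{B3}
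\end{align}
\end{theorem}

Thus the estimate $\omega_m(h)=O((\log(1/h))^{-a})$ forces a finite decomposition if $a>1$, and puts no restriction on the decomposition if $a<1$.

The automorphism is needed in both theorems, even for irreducible representations which pass the Wold decomposition test of \cite{BrJo97}.

\begin{proposition}\label{ProObs}
There is an irreducible representation of $\ON$ in which every $S_i$ is a shift, and which is not contained in $\pi_m$ for any filter system $m$.
\end{proposition}

\begin{proof}
Consider the isometries
\[
v_0=s_0,\quad v_1=s_1,\quad v_2=(s_0+s_1)/\sqrt2,\quad v_3=(s_0+\sqrt{-1}\,s_1)/\sqrt2.
\]
The product $v_0v_1v_2v_3$ generates a Toeplitz algebra, which has a character sending this product to $1$. Extend the character to a pure state of $\ON$. In the associated irreducible representation $\pi$ there are unit vectors $\xi_k$, $k\in\Z_4$, with $\xi_k=\pi(v_k)\xi_{k+1}$. Since $S_i^*\xi_k\in\C\xi_{k+1}$, the vectors $S_I\xi_k$ span a dense subspace. For each $i$, one of $s_i^*v_0$ and $s_i^*v_1$ is zero, so $S_i^{*4}\xi_k=0$. Hence $S_i^{*n}\to0$ strongly, that is, $S_i$ is a shift.

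Suppose that $\pi$ is contained in $\pi_m$. Then $\xi_k=f_k\cdot(\xi_{k+1}\circ\sigma)$, where $f_k$ is the linear combination of $m_0,m_1$ corresponding to $v_k$. Each $\xi_k$ is fixed by an isometry of the form $\xi\mapsto f\cdot(\xi\circ\sigma^4)$, so $|\xi_k|=1$ almost everywhere by \cite[Lemma 3.2]{BrJo97}. Thus $|f_k|=1$. For $k=0,1$ this gives $|\bar m_0m_1|=1$. For $k=2,3$ it then gives $\bar m_0m_1=0$, a contradiction.
\end{proof}

Here is the idea behind Theorem \ref{ThmA}. Expand $t$ in digits. The operators $S_i^*$ remove the leading digit, after acting on it by a unitary matrix which may depend on all the later digits. The commutant records the information which is never lost in this process. If the unitary depends on distant digits, then a quantum state held by the leading digits can be moved to the distant ones before it is removed. We use this to pass a state along forever, applying prescribed completely positive maps on the way. Every injective von Neumann algebra is the limit of a sequence of such maps. The main difficulty is that these maps must vary with time, while the filter is the same at every step.

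\section{Finite decomposition of $\pi_m$ when the filters satisfy a Dini condition}\label{Dini}

\begin{theorem}\label{ThmDini}
If $m$ is a filter system with $\int_0^1\omega_m(h)\,dh/h<\infty$, then $\pi_m(\ON)'$ is finite-dimensional.
\end{theorem}

The proof uses a notion which will return in Section \ref{Chan}. Put $D_n=(\C^N)^{\otimes n}$, with orthonormal basis $\ket{x_1\dots x_n}$, $x_k\in\Z_N$. Let $\mathcal Y$ be a probability space, possibly a point, and regard vectors in $D_n\otimes L^2(\mathcal Y)$ as functions of $(x_1,\dots,x_n,y)$. For each $k$, let $u_k$ be a measurable $U(N)$-valued function of $(x_{k+1},\dots,x_n,y)$, acting on the $k$'th tensor factor. We call the unitary $U=u_n\cdots u_1$ \emph{triangular}. For fixed $y$,
\begin{equation}\label{tri}
U\ket{x_1\dots x_n}=\bigotimes_{k=1}^n u_k(x_{k+1},\dots,x_n,y)\ket{x_k}.
\end{equation}
Let $U'=u_n'\cdots u_1'$ be another triangular unitary. By \eqref{tri},
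\begin{equation}\label{tri1}
U\xi=U'\xi\quad\text{if $u_k=u_k'$ on the support of $\xi$ for every $k$.}
\end{equation}
For fixed $y$, the operator $u_{n-1}\cdots u_1$ is a direct sum, over the values of $x_n$, of triangular unitaries on $D_{n-1}$. Induction on $n$ therefore gives
\begin{equation}\label{tri2}
\|U-U'\|\le\operatorname*{ess\,sup}_{(x,y)}\ \sum_{k=1}^n\|u_k(x,y)-u_k'(x,y)\|.
\end{equation}

\begin{lemma}\label{LemTight}
Under the hypothesis of Theorem \textup{\ref{ThmDini}}, there is a projection $P$ of finite rank such that every unit vector $\xi\in L^2(\T)$ satisfies
\begin{equation}\label{tight}
\limsup_{n\to\infty}\sum_{|I|=n}\|(1-P)S_I^*\xi\|^2\le\tfrac14.
\end{equation}
\end{lemma}

\begin{proof}
Splitting off the first $n$ digits of $t\in[0,1)$ in base $N$ identifies $L^2(\T)$ with $D_n\otimes L^2(\T)$. Define $A:[0,1)\to U(N)$ by $A(t)_{ia}=N^{-1/2}\overline{m_i((a+t)/N)}$. Then
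\[
(S_i^*\xi)(t)=N^{-1/2}\sum_aA(t)_{ia}\,\xi((a+t)/N).
\]
Hence the triangular unitary $U$ with factors $u_k=A\circ\sigma^k$ satisfies
\[
U\xi=\sum_{|I|=n}\ket I\otimes S_I^*\xi.
\]

On each $N$-adic interval of length $N^{-l}$, replace $A$ by its value at one point of the interval. Averaging over the choice of points shows that the resulting step function $A^{(l)}$ can be chosen with
\[
\delta_l:=\int_0^1\|A-A^{(l)}\|\,dt\le C\omega_m(N^{-l}),
\]
where $C$ depends only on $N$. By hypothesis $\sum\delta_l<\infty$. Fix $l$ with $\sum_{j\ge l}\delta_j\le2^{-8}$, and let $P$ be the projection onto the functions of the first $l$ digits.

By density we may assume that $\xi$ depends on the first $r$ digits only. Let $n\ge r$ and put $u_k'=A^{(n+l-k)}\circ\sigma^k$. These functions depend on the first $n+l$ digits only, so $(1\otimes P)U'\xi=U'\xi$. The function
\[
b_k=\sum_{j=k}^n\|u_j-u_j'\|
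\]
depends only on the digits after the $k$'th. We may therefore define a third triangular unitary $U''$ by setting $u_k''=u_k'$ where $b_k\le\frac14$, and $u_k''=u_k$ elsewhere.

Since $b_k$ decreases with $k$, we have $\sum_k\|u_k-u_k''\|\le\frac14$ everywhere. So $\|U-U''\|\le\frac14$ by \eqref{tri2}. By \eqref{tri1}, $U''$ and $U'$ agree on functions supported in $\{b_1\le\frac14\}$. It follows that
\[
\|U\xi-U'\xi\|\le\tfrac14+2\|\xi\chi_{\{b_1>1/4\}}\|\le\tfrac14+4\Bigl(\int|\xi|^2b_1\Bigr)^{1/2}.
\]
For $k\ge r$ we have $\int|\xi|^2\|u_k-u_k'\|=\delta_{n+l-k}$, by independence of the digits. The finitely many terms with $k<r$ tend to zero as $n\to\infty$. Thus $\limsup_n\|U\xi-U'\xi\|\le\frac12$, and \eqref{tight} follows.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{ThmDini}}]
Let $p\ne0$ be a projection in the commutant, and let $\xi$ be a unit vector in its range. The vectors $S_I^*\xi$ lie in this range, and $\sum_{|I|=n}\|S_I^*\xi\|^2=1$. By \eqref{tight}, one of them is a nonzero vector $\zeta$ with $\|P\zeta\|^2\ge\frac12\|\zeta\|^2$. Hence $\Tr(pP)\ge\frac12$. So a family of mutually orthogonal nonzero projections in the commutant has at most $2\Tr P$ members, and the commutant is finite-dimensional.
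\end{proof}

Theorem \ref{ThmDini} applies to all H\"older continuous filters and to all filters of bounded variation. In terms of the wavelet itself, very weak decay is enough.

\begin{corollary}
Suppose that $\int|f(x)|^2\log^s(2+|x|)\,dx<\infty$ for some $s>2$ and for $f=\varphi,\psi_1,\dots,\psi_{N-1}$. Then the wavelet representation is a finite direct sum of irreducible representations.
\end{corollary}

\begin{proof}
Plancherel's formula, with the integral split at $|x|=h^{-1/2}$, gives
\[
\|\hat f(\cdot+u)-\hat f\|_2=O((\log(1/h))^{-s/2}),\qquad |u|\le h.
\]
Put $\psi_0=\varphi$. Since $\sum_k|\hat\varphi(t+k)|^2=1$, the filter $m_i$ is the periodization of $\sqrt N\hat\psi_i(Nt)\overline{\hat\varphi(t)}$. By the Cauchy--Schwarz inequality, $\omega_m(h)=O((\log(1/h))^{-s/2})$.
\end{proof}

\section{Band-limited wavelets defined by a unitary rule $R$, and their commutants}\label{Rule}

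From now on we use digits adapted to the interval
\begin{equation}
K=\left[-\tfrac1{N+1},\tfrac N{N+1}\right).
\end{equation}
The arcs $K_a=(K+a)/N$, $a\in\Z_N$, partition $\T$, and $\sigma$ maps each of them bijectively onto $\T$. Put $x_k(t)=a$ if $\sigma^{k-1}(t)\in K_a$. The digits $x_1,x_2,\dots$ are independent and uniformly distributed, and $\sigma$ acts on them as the shift.

\begin{lemma}
The map $t\mapsto(x_k(t))_{k\ge1}$ is an isomorphism, modulo null sets, of $\T$ onto $\Z_N^{\mathbb N}$.
\end{lemma}

\begin{proof}
The inverse branches $\T\to K_a$ of $\sigma$ are discontinuous only at $c=-1/(N+1)$, and the orbit of $c$ is $\{c,-c\}$. The cylinder $[00]$ is the arc $K/N^2$, which misses this orbit. Hence no cylinder $[w00]$ contains $c$. By induction on the length $|w|$ of the word $w$, the cylinder $[w00]$ is an arc of length $N^{-|w|-2}$. So the map is injective on the set of points whose digits contain $00$ infinitely often, and this set has full measure.
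\end{proof}

We identify a point with its sequence of digits. Let $G$ be the set of points whose initial run of nonzero digits has odd length, and let $F=\sigma^{-1}(G)$. Up to null sets,
\begin{equation}\label{FG}
G=\{x_1\ne0\}\setminus F.
\end{equation}
Let us put digits in front of a point $x\in F$. By \eqref{FG}, the points $0^gx$ with $g\ge1$ lie in neither $F$ nor $G$. For $a\ne0$ and $g\ge0$, the point $a0^gx$ lies in $G$, and so $ya0^gx\in F$ for every digit $y$. Let $W$ be the set of words $0^g$ and $a0^g$, with $g\ge0$ and $a\ne0$. Decomposing according to the first visit and the first return to $F$, we obtain the partitions
\begin{equation}\label{parts}
\T=\bigsqcup_{w\in W}wF,\qquad F=\bigsqcup_{y\in\Z_N,\ a\ne0,\ g\ge0}ya0^gF.
\end{equation}
Thus a point of $F$ is a sequence of \emph{cells} $y_ra_r0^{g_r}$, $r=1,2,\dots$. Under the normalized measure on $F$ the cells are independent, and $ya0^g$ has probability $N^{-g-2}$. Put $e_r=(a_r,g_r)$. Then
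\begin{equation}
F=\E\times\Z_N^{\mathbb N},\qquad x=(e,y),
\end{equation}
with the product measure. Here the $y_r$ are uniform, and $e_r=(a,g)$ with probability $N^{-g-1}$. We write $T$ for the shift on $\E$, which is ergodic.

A \emph{rule} is a Borel function $R:F\to U(N)$ which does not depend on the first digit $x_1=y_1$. Given a rule, define
\begin{equation}\label{filt}
m_i(x)=\begin{cases}\sqrt N\,\overline{R(x)_{i,x_1}}&\text{if }x\in F,\\ \sqrt N\,\delta_{i,x_1}&\text{if }x\notin F.\end{cases}
\end{equation}
Each fibre of $\sigma$ lies either inside or outside $F$, so $m$ is a filter system.

\begin{proposition}\label{ProWav}
For every rule, \eqref{filt} is a wavelet filter system, and $\hat\varphi$ and all the $\hat\psi_i$ vanish outside $[-N,N^2]$.
\end{proposition}

\begin{proof}
Define $\hat\varphi(t)=N^{-1/2}m_0(t/N)\chi_K(t/N)$. Since $K$ is a fundamental domain for $\Z$,
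\begin{equation}\label{per}
\sum_{k\in\Z}|\hat\varphi(t+k)|^2=\frac1N\sum_{\sigma(u)=t}|m_0(u)|^2=1.
\end{equation}
So the translates of $\varphi$ are orthonormal. If $t\notin G$ modulo $1$, then $t/N\notin F$, and \eqref{filt} gives $\hat\varphi(t)=\chi_K(t)$. On $G$ we have $m_0=0$. Hence
\[
m_0(t)\hat\varphi(t)=m_0(t)\chi_K(t)=\sqrt N\hat\varphi(Nt)
\]
almost everywhere, which is \eqref{father}.

Since $K_0$ misses $G$, we have $\hat\varphi=1$ on $K/N$. By \eqref{per}, $\mathcal V_0$ then contains every function with spectrum in this neighbourhood of $0$. So the dilates of $\mathcal V_0$ have dense union. Their intersection is zero because $\hat\varphi$ is supported in the bounded set $NK$. Finally, $\hat\psi_i$ is supported in $N^2K$.
\end{proof}

Put $\Omega=N^{-1/2}\sum_y\ket y$ and
\[
\mathcal K=L^2(\Z_N^{\mathbb N})=\bigotimes_{r\ge1}(\C^N,\Omega),
\]
so that $L^2(F)=L^2(\E;\mathcal K)$. We call the indices $r$ \emph{sites}. For $e\in\E$, let $R_e$ be the unitary on $\mathcal K$ which applies the matrix $R(e,y)$ at the first site. Using $\mathcal K=\C^N\otimes\mathcal K$, put
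\begin{equation}
\beta_e(Y)=R_e^*(1\otimes Y)R_e,\qquad Y\in\B(\mathcal K).
\end{equation}

\begin{proposition}\label{ProComm}
The commutant $\pi_m(\ON)'$ is isomorphic to the algebra of essentially bounded measurable fields $Y:\E\to\B(\mathcal K)$ satisfying
\begin{equation}\label{inv}
Y(e)=\beta_e(Y(Te))\quad\text{for almost all }e.
\end{equation}
\end{proposition}

\begin{proof}
We write $\chi_B$ also for the operator of multiplication by $\chi_B$. Then $\alpha(\chi_B)=\chi_{\sigma^{-1}(B)}$ by \eqref{rep}.

We first show that $\chi_F\in\pi_m(\ON)''$. Let $q=1-S_0S_0^*$. On functions supported outside $F$, $q$ is multiplication by $\chi_{\{x_1\ne0\}}$. Hence \eqref{FG} reads $\chi_G=q-q\alpha(\chi_G)$. Iteration gives
\[
\chi_G=\sum_{k=1}^n(-1)^{k-1}q_k+(-1)^n\alpha^n(\chi_G)q_n,\qquad q_k=q\,\alpha(q)\cdots\alpha^{k-1}(q),
\]
where the factors in each product commute. Now $q\chi_{[00]}=0$, so $q_n$ annihilates the functions supported in $\bigcup_{k<n}\sigma^{-k}[00]$. Thus $q_n\to0$ strongly. It follows that $\chi_G$ and $\chi_F=\alpha(\chi_G)$ belong to $\pi_m(\ON)''$.

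For $w\in W$, the isometry $S_w$ maps $L^2(F)$ onto $L^2(wF)$ by putting $w$ in front of the digits. The isometries $V_{i,a,g}=S_iS_aS_0^g|_{L^2(F)}$, $a\ne0$, map $L^2(F)$ into itself, and by \eqref{filt}
\begin{equation}\label{V}
(V_{i,a,g}\xi)(e)=N^{(g+1)/2}\chi_{\{e_1=(a,g)\}}\,R_e^*\bigl(\ket i\otimes\xi(Te)\bigr).
\end{equation}
Their ranges are orthogonal and span $L^2(F)$.

Restriction to $L^2(F)$ maps $\pi_m(\ON)'$ into the commutant of the $V_{i,a,g}$ and their adjoints, and it is injective by \eqref{parts}. It is also surjective. Indeed, given $Y$ in the latter commutant, define $\tilde YS_w\xi=S_wY\xi$ for $w\in W$ and $\xi\in L^2(F)$. On $L^2(F)$, each product $S_iS_w$ is either some $S_{w'}$ with $w'\in W$ or some $V_{i,a,g}$. So $\tilde Y$ commutes with every $S_i$, and therefore $\alpha(\tilde Y)=\tilde Y$.

Finally, if $Y$ is a field, then by \eqref{V} the operator $\sum_iV_{i,a,g}YV_{i,a,g}^*$ is the field $\chi_{\{e_1=(a,g)\}}\beta_e(Y(Te))$. Starting from $Y=1$, we see that the von Neumann algebra generated by the $V_{i,a,g}$ contains the characteristic functions of all cylinders in $\E$. So its commutant consists of fields. For a field, the condition $Y=\sum V_{i,a,g}YV_{i,a,g}^*$ for membership in the commutant is \eqref{inv}.
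\end{proof}

\section{Realization of completely positive maps by triangular unitaries}\label{Chan}

By a \emph{channel} we mean the preadjoint of a normal unital completely positive map between von Neumann algebras. Channels are contractions. As the domain or range of a channel, $\B(D_d)$ carries the trace norm. We put $\Pi=\proj\Omega$, and call a tensor factor in the state $\Pi$ \emph{blank}.

A rule acts on one site at a time, so it can only produce triangular unitaries. We show that these are enough to apply any channel and deliver the result to other sites. The first step adapts the idea of computing by teleportation and adaptive measurement \cite{GoCh99}, \cite{RaBr01}. Let $\eta=e^{2\pi i/N}$, and define $X\ket k=\ket{k-1}$ and $Z\ket k=\eta^k\ket k$ on $\C^N$. For $b,c\in\Z_N^d$, let $X^b$ and $Z^c$ be the corresponding tensor products on $D_d$.

\begin{lemma}\label{LemProg}
Let $(B_z)$ be a finite family of unitaries on $D_d$. There are an integer $n$, an isometry $J:D_d\to D_{d+n}$ independent of $z$, and triangular unitaries $U_z$ on $D_{d+n}$, such that
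\[
U_z(\xi\otimes\Omega^{\otimes n})=JB_z\xi,\qquad\xi\in D_d.
\]
\end{lemma}

\begin{proof}
Let $P$ range over the operators $X^bZ^c$, each multiplied by a scalar so that $P^N=1$. These operators span $\B(D_d)$, and any two of them commute up to an $N$'th root of unity. For fixed $P$, the unitaries $f(P)$ form a torus, where $f$ is a function of modulus one on the $N$'th roots of unity. The Lie algebras of these tori span the skew-adjoint matrices, so the tori generate the unitary group of $D_d$. Concatenating factorizations of the $B_z$, and using $f=1$ for the factors which are not needed, we find one list $P_1,\dots,P_n$ such that
\[
B_z=f_{z,n}(P_n)\cdots f_{z,1}(P_1)\quad\text{for every }z.
\]
Define
\[
J\xi=N^{-n/2}\sum_{k\in\Z_N^n}P_1^{k_1}\cdots P_n^{k_n}\xi\otimes\ket k.
\]
The operator $P_1^{k_1}\cdots P_n^{k_n}$ is a tensor product of $d$ matrices in $U(N)$, which depend on $k$. Take these as the first $d$ factors of $U_z$. Together they map $\xi\otimes\Omega^{\otimes n}$ to $J\xi$.

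Let $X_r$ denote $X$ acting on the coordinate $k_r$. Applying $X_r$ to $J\xi$ replaces $P_r^{k_r}$ by $P_r^{k_r+1}$. Moving the extra $P_r$ to the right produces an $N$'th root of unity $c_r(k_{r+1},\dots,k_n)$. Hence $\tilde X_r=\bar c_rX_r$ satisfies $\tilde X_r^N=1$ and $\tilde X_rJ=JP_r$, so that
\[
f_{z,r}(\tilde X_r)J=Jf_{z,r}(P_r).
\]
The unitary $f_{z,r}(\tilde X_r)$ acts on the factor $d+r$ and depends only on the later coordinates. Take it as factor number $d+r$ of $U_z$.
\end{proof}

The second step uses the quantum one-time pad \cite{AMTW00}, and the observation that an encrypted state passes to the key when the key is in superposition \cite{BrPa07}. A \emph{port of size $d$} is a group of $2d+1$ tensor factors, with basis $\ket z$, where $z=(z_0,b,c)\in\Z_N\times\Z_N^d\times\Z_N^d$. Its first factor is the \emph{flag}. Define a unitary $V$ on $D_d\otimes D_d$, and a channel from $\B(D_d)$ to the port, by
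\begin{gather}
V(\ket k\otimes\ket l)=\ket{k-l}\otimes Z^k\Omega^{\otimes d},\notag\\
\Enc(\rho)=\proj{Z\Omega}\otimes V(\rho\otimes N^{-d}1)V^*.\label{enc}
\end{gather}
Undoing $V$ and taking partial traces gives a channel $\Dec$ with $\Dec\circ\Enc=\mathrm{id}$. In particular, $\Enc$ is isometric. Since $Z\Omega\perp\Omega$, the flag distinguishes an encoded state from a blank port.

\begin{proposition}\label{ProChan}
Let $\Theta:\B(D_p)\to\B(D_d)$ be a channel. There are an integer $n\ge p$ and triangular unitaries $U_z$ on $D_n$, indexed by the basis of a port of size $d$, such that $U=\sum_zU_z\otimes\proj z$ satisfies
\begin{equation}\label{chan}
\Tr_{D_n}\Bigl(U\bigl(\rho\otimes\Pi^{\otimes(n-p)}\otimes\Pi^{\otimes(2d+1)}\bigr)U^*\Bigr)=\Enc(\Theta(\rho)),\qquad\rho\in\B(D_p).
\end{equation}
\end{proposition}

\begin{proof}
By Stinespring's theorem, for large $p'$ there is a unitary $B$ on $D_{p'}=D_d\otimes D_{p'-d}$ with
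\[
\Theta(\rho)=\Tr_{D_{p'-d}}\bigl(B(\rho\otimes\Pi^{\otimes(p'-p)})B^*\bigr).
\]
Apply Lemma \ref{LemProg} to $B_z=\eta^{z_0}(X^bZ^c\otimes1)B$. The isometry $J$ does not depend on $z$, so it does not affect the partial trace in \eqref{chan}. We may thus compute with $B_z$ in place of $U_z$. For $k\in\Z_N^d$,
\[
N^{-d-\frac12}\sum_z\eta^{z_0}X^bZ^c\ket k\otimes\ket z
=N^{-d/2}\sum_l\ket l\otimes Z\Omega\otimes V(\ket k\otimes\ket l).
\]
Tracing out the first factor of this isometry gives the channel $\Enc$, and \eqref{chan} follows.
\end{proof}

The channels to be realized come from the following reformulation of semidiscreteness.

\begin{lemma}\label{LemLim}
Let $Q$ be an injective von Neumann algebra with separable predual. There are integers $d_j$ and channels
\[
\Delta_j:Q_*\to\B(D_{d_j}),\qquad\Phi_j:\B(D_{d_j})\to\B(D_{d_{j+1}}),\qquad\Gamma_j:\B(D_{d_j})\to Q_*,
\]
for $j\ge1$, such that, for all $\rho\in\B(D_{d_j})$ and $f\in Q_*$,
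\begin{equation}\label{lim}
\Gamma_{j+1}\Phi_j=\Gamma_j,\qquad
\|\Gamma_j\rho\|=\lim_k\|\Phi_k\cdots\Phi_j\rho\|_1,\qquad
\lim_j\|\Gamma_j\Delta_jf-f\|=0.
\end{equation}
\end{lemma}

\begin{proof}
An injective algebra is semidiscrete: its identity map is a pointwise $\sigma$-weak limit of compositions $Q\to M_k\to Q$ of normal unital completely positive maps (\cite{Con76}; see \cite[Sections 3.8 and 9.3]{BrOz08} for the general case). Such compositions form a convex set. By the Hahn--Banach theorem, their preadjoints therefore approximate the identity of $Q_*$ pointwise in norm. The identity of $M_k$ factors through $\B(D_d)$ by unital completely positive maps when $N^d\ge k$, so we may use the latter algebras.

We can thus choose inductively finite-dimensional subspaces $\mathcal X_1\subset\mathcal X_2\subset\cdots$ with dense union in $Q_*$, and channels $\Delta_j:Q_*\to\B(D_{d_j})$ and $\Xi_j:\B(D_{d_j})\to Q_*$, such that
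\[
\|(\Xi_j\Delta_j-\mathrm{id})|_{\mathcal X_j}\|\le2^{-j},\qquad\operatorname{ran}\Xi_j\subset\mathcal X_{j+1}.
\]
Put $\Phi_j=\Delta_{j+1}\Xi_j$. Given $\rho_j=\rho$, let $\rho_{k+1}=\Phi_k\rho_k$ for $k\ge j$. Then
\[
\|\Xi_{k+1}\rho_{k+1}-\Xi_k\rho_k\|\le2^{-k-1}\|\rho\|_1.
\]
So $\Gamma_j\rho=\lim_k\Xi_k\rho_k$ defines a channel with $\|\Gamma_j-\Xi_j\|\le2^{-j}$. The first and third relations in \eqref{lim} follow. The second follows from $\|\rho_{k+1}\|_1\le\|\Xi_k\rho_k\|\le\|\rho_k\|_1$.
\end{proof}

\section{Construction of wavelets with prescribed commutant $\pi_m(\ON)'$}\label{Cons}

\begin{theorem}\label{ThmCons}
Let $Q$ be an injective von Neumann algebra with separable predual, and let $\lambda$ be as in Theorem \textup{\ref{ThmA}}. There is a rule whose filter system satisfies \eqref{mod} and $\pi_m(\ON)'\cong Q$. If $Q$ is finite-dimensional, the rule can be chosen with $\omega_m(h)=O(h^c)$ for some $c>0$.
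\end{theorem}

We first describe the rule. Take the channels of Lemma \ref{LemLim}, put $d_0=0$, and let $\Phi_0:\C\to\B(D_{d_1})$ be any channel. For $j\ge1$, consider a \emph{first port} of size $d_j$ followed by a \emph{second port} of size $d_{j-1}$. With $\Pi$ acting on the flag of the first port, define a channel from these two ports to $\B(D_{d_j})$ by
\[
\Theta_j(\rho'\otimes\rho'')=\Tr(\rho'')\Dec\bigl((1-\Pi)\rho'(1-\Pi)\bigr)+\Tr(\Pi\rho')\,\Phi_{j-1}(\Dec\rho'').
\]
It reads the second port only if nothing has been written to the first. More precisely, for every density matrix $\rho''$,
\begin{equation}\label{prio}
\Theta_j(\Enc(\rho)\otimes\rho'')=\rho,\qquad
\Theta_j\bigl(\Pi^{\otimes(2d_j+1)}\otimes\Enc(\rho)\bigr)=\Phi_{j-1}\rho.
\end{equation}
Let $n_j$ and $U_z^{(j)}$ be the integer and the triangular unitaries which Proposition \ref{ProChan} provides for $\Theta_j$.

We place these unitaries along the sites by means of markers, as in finitary coding \cite{KeSm79}. Choose integers $\gamma_1<\gamma_2<\cdots$ so large that the probabilities $p_j=\mathbb P(g_1=\gamma_j)$ satisfy
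\begin{equation}\label{small}
p_jn_j^2\le2^{-j-3},\qquad p_{j+1}\le8^{-j}p_j,\qquad n_j\min(lp_j,1)\le2^{-j}\lambda(l)\quad(l\ge1).
\end{equation}
The last condition can be met since $\lambda\ge1$ and $\lambda(l)\to\infty$.

Fix $e\in\E$. A site $r$ is a \emph{marker of level $j$} if $g_r=\gamma_j$, and its \emph{interval} then consists of the sites in $(r-n_j,r]$. A site is \emph{open} if it does not lie in the interval of a marker to its right. The interval of an open marker is a \emph{station} of the same level. Stations are disjoint. All of them, except possibly one containing the site $1$, are \emph{complete}, meaning that they have their full length $n_j$. We identify a complete station with the $n_j$ factors of $D_{n_j}$, so that it begins with its two ports.

The \emph{successor} of a station $C$ of level $j$ is the first station to its right of level $j$ or $j+1$. The \emph{target} of $C$ is the first port of the successor if that has level $j$, and its second port if it has level $j+1$. In both cases the target has size $d_j$. Two stations of the same level have different successors, so
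\begin{equation}\label{uniq}
\text{each port is the target of at most one station.}
\end{equation}
The \emph{path} of $C$ is the sequence consisting of $C$ and its iterated successors. All these notions are decided by looking to the right, so they are compatible with the shift $T$.

Suppose that the site $1$ lies in a station of level $j$ which ends at $r$ and has a successor. Let $z$ be the restriction of $y$ to the target of this station, and define
\begin{equation}\label{rule}
R(e,y)=u_{n_j-r+1}(y_2,\dots,y_r),\qquad\text{where }U_z^{(j)}=u_{n_j}\cdots u_1.
\end{equation}
In all other cases put $R(e,y)=1$.

\begin{lemma}\label{LemPath}
The probability that no station of level $j$ ends in a given set of $l$ consecutive sites is at most $11/(lp_j)$. For almost every $e$ there are infinitely many stations of each level, and every path contains the first station $C_j$ of level $j$ for all sufficiently large $j$.
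\end{lemma}

\begin{proof}
By stationarity we may take the sites to be $1,\dots,l$. Put $\nu_r=n_i$ if $r$ is a marker of level $i$, and $\nu_r=0$ if $r$ is not a marker. By \eqref{small}, $\mathbb E\nu_r\le\mathbb E\nu_r^2\le\frac18$. The number of sites in $[1,l]$ which are not open is at most
\[
\sum_{r\le l}\nu_r+\sum_{k\ge1}(\nu_{l+k}-k)_+.
\]
By Chebyshev's inequality, the first sum exceeds $l/4$ with probability at most $8/l$. The second has mean at most $\frac18$, so it exceeds $l/4$ with probability at most $1/l$.

Now reveal $g_l,g_{l-1},\dots,g_1$ in this order, after all the later $g_r$. Whether $r$ is open is known before $g_r$ is revealed. So the probability that at least $l/2$ of the sites are open, while no open one is a marker of level $j$, is at most $(1-p_j)^{l/2}\le2/(lp_j)$. This proves the first assertion, and shows that each level occurs infinitely often.

Fix a level $i$, a site $r$, and $\delta>0$. Put $L_i=r$, and $L_j=L_{j-1}+\lceil2^j/(\delta p_j)\rceil$ for $j>i$. Outside an event of probability at most $11\delta$, a station of level $j$ ends in $(L_{j-1},L_j]$ for every $j>i$. A path through a station of level $j-1$ enters level $j$ at the next station of level $j$. So, by induction, a path starting from a station of level $i$ inside $[1,r]$ enters level $j$ inside $[1,L_j]$.

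By \eqref{small}, $\sum_jL_jp_{j+1}<\infty$. Hence, almost surely, $[1,L_j]$ contains no marker of level $j+1$ when $j$ is large. The path then enters level $j+1$ at $C_{j+1}$. Since $\delta$, $i$ and $r$ were arbitrary, the lemma follows.
\end{proof}

Let $\E_0$ be a Borel set of full measure, with $T\E_0\subset\E_0$, on which the last assertion of the lemma holds. For $e\in\E_0$, let $\Lambda_n^e$ be the preadjoint of $\beta_e\beta_{Te}\cdots\beta_{T^{n-1}e}$. It processes the sites $1,\dots,n$ in turn: at each site it applies the rule and then takes the partial trace. We regard its values as trace class operators on the sites after $n$.

A site outside all stations is simply traced out. The processing of a station involves only that station and its target. By \eqref{rule}, for a complete station of level $j$ it is the map $\rho\mapsto\Tr_{D_{n_j}}(U\rho U^*)$ of Proposition \ref{ProChan}.

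At a time $n$ which does not divide a station into two parts, call a density matrix on a set of unprocessed sites \emph{tidy} if it is a tensor product of density matrices on targets of processed stations, with all other sites blank. By \eqref{uniq} and \eqref{chan}, the processing of a complete station preserves tidiness. Let $C$ be a complete station ending at $n$. We say that a trace class operator $\tau$ on $\mathcal K$ \emph{carries $\rho$ at $C$} if
\begin{equation}\label{carry}
\Lambda_n^e\tau=\Enc(\rho)\otimes\varsigma,
\end{equation}
where $\Enc(\rho)$ is on the target of $C$, and $\varsigma$ is a tidy density matrix on the remaining sites. The matrix $\rho$ is then determined by $\tau$, and $\|\rho\|_1=\|\Lambda_n^e\tau\|_1$. Finally, put
\[
\mathcal S_r=\B(D_r)\otimes\Pi\otimes\Pi\otimes\cdots,\qquad\mathcal S=\bigcup_{r\ge1}\mathcal S_r.
\]
The space $\mathcal S$ is dense in the trace class of $\mathcal K$.

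\begin{lemma}\label{LemCarry}
Let $e\in\E_0$. The first of the following statements holds for all large $j$. For each $r$, the second holds for all large $j$.
\begin{align}
&\cond{If $\tau$ carries $\rho$ at $C_j$, then $\tau$ carries $\Phi_j\rho$ at $C_{j+1}$.}\label{C1}\\
&\cond{There is a channel $\rho_j:\mathcal S_r\to\B(D_{d_j})$ such that each $\tau\in\mathcal S_r$ carries $\rho_j(\tau)$ at $C_j$.}\label{C2}
\end{align}
\end{lemma}

\begin{proof}
\emph{Ad} \eqref{C1}: For large $j$, the station $C_j$ is complete, and its path runs through stations of level $j$ until it reaches $C_{j+1}$. Let $C$ and its successor $C'$ lie on this part of the path, and suppose that $\tau$ carries $\rho$ at $C$. By \eqref{uniq}, the stations between $C$ and $C'$ do not involve the target of $C$. They keep the state of the other sites tidy. When $C'$ is reached, its target and its sites outside the two ports are blank, so \eqref{chan} applies.

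If $C'$ has level $j$, its first port holds $\Enc(\rho)$, and $\tau$ carries $\rho$ at $C'$ by \eqref{prio}. If $C'=C_{j+1}$, its second port holds $\Enc(\rho)$. Its first port is blank, since no station of level $j+1$ precedes it. By \eqref{prio}, $\tau$ carries $\Phi_j\rho$ at $C'$.

\emph{Ad} \eqref{C2}: Take $j$ so large that $C_j$ lies to the right of $r$ and belongs to the path of every station which meets $[1,r]$. Let $\Sigma$ be the union of $[1,r]$, the target of $C_j$, and all stations whose path contains $C_j$. By \eqref{uniq}, each step of the processing up to the end of $C_j$ involves either only sites in $\Sigma$ or only sites outside $\Sigma$. So the two tensor factors evolve separately.

The factor outside $\Sigma$ starts blank and remains tidy. Of the sites in $\Sigma$, only the target of $C_j$ is left at the end. Just before $C_j$ is processed, this target and the sites of $C_j$ outside its ports are blank, and the ports hold the image of $\tau$ under a channel. Now \eqref{chan} gives \eqref{carry}.
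\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{ThmCons}}]
\emph{The commutant.} For $e\in\E_0$ and $\tau\in\mathcal S$, put
\[
\Gamma^e\tau=\Gamma_j(\rho_j(\tau)),\qquad j\text{ large}.
\]
This is independent of $j$, by \eqref{C1} and \eqref{lim}. It is a channel on each $\mathcal S_r$, so it extends to a channel from the trace class of $\mathcal K$ to $Q_*$. Let $\iota_e:Q\to\B(\mathcal K)$ be its adjoint. We need three properties.

First, the second relation in \eqref{lim} and the remark after \eqref{carry} give
\begin{equation}\label{P1}
\|\Gamma^e\tau\|=\lim_n\|\Lambda_n^e\tau\|_1,\qquad\tau\in\mathcal S.
\end{equation}

Second, $\Lambda_1^e$ maps $\mathcal S$ into itself, since $R_e$ involves finitely many sites. For large $j$, the first station of level $j$ for $Te$ is the shift of the one for $e$. Hence $\Gamma^e=\Gamma^{Te}\Lambda_1^e$, that is,
\begin{equation}\label{P2}
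\iota_e=\beta_e\circ\iota_{Te}.
\end{equation}

Third, let $C_j$ end at $n$. We have $\Lambda_n^e\tau=\Tr_{D_n}(\mathcal U\tau\mathcal U^*)$ for a unitary $\mathcal U$ involving finitely many sites. For $\rho\in\B(D_{d_j})$, let $\tilde\rho\in\mathcal S$ be equal to $\Enc(\rho)$ on the target of $C_j$ and blank elsewhere. Then $\kappa_j^e(\rho)=\mathcal U^*\tilde\rho\,\mathcal U$ defines a channel with values in $\mathcal S$, and $\kappa_j^e(\rho)$ carries $\rho$ at $C_j$. By \eqref{C1}, $\Gamma^e\kappa_j^e=\Gamma_j$ for large $j$. The third relation in \eqref{lim} now gives, in the $\sigma$-weak topology,
\begin{equation}\label{P3}
q=\lim_j(\kappa_j^e\Delta_j)^*(\iota_e(q)),\qquad q\in Q.
\end{equation}

The maps $\Lambda_n^e$ and $\kappa_j^e$ depend on $e$ only through the positions and levels of finitely many stations. So they, and hence $\Gamma^e$, are measurable in $e$. By \eqref{P2}, the map $\iota:q\mapsto(\iota_e(q))_e$ takes $Q$ into the algebra of fields satisfying \eqref{inv}. It is unital and completely positive. By \eqref{P3} it is injective, and its inverse is completely positive on its range.

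Let $Y$ be any field satisfying \eqref{inv}. For almost all $e$ we have $Y(e)=(\Lambda_n^e)^*(Y(T^ne))$ for every $n$. So \eqref{P1} gives
\[
|\Tr(\tau Y(e))|\le\|Y\|\,\|\Gamma^e\tau\|,\qquad\tau\in\mathcal S.
\]
By the Hahn--Banach theorem, $Y(e)=\iota_e(q(e))$ for some $q(e)\in(Q_*)^*=Q$. By \eqref{P3}, $q(e)$ is unique and depends measurably on $e$. Then \eqref{inv} and \eqref{P2} give $q(Te)=q(e)$. Since $T$ is ergodic and $Q_*$ is separable, $q(e)$ is constant almost everywhere. Thus $\iota$ is onto.

The Schwarz inequality, applied to $\iota$ and to $\iota^{-1}$, shows that $\iota$ is a $*$-isomorphism. By Proposition \ref{ProComm}, $\pi_m(\ON)'\cong Q$.

\emph{The modulus of continuity.} Let $l$ be a multiple of $4$. Define $R^{(l)}$ in the same way as $R$, but ignoring all markers beyond the site $l$. Then $R^{(l)}$ depends only on the first $l$ cells. We have $R^{(l)}=R$ unless one of the following events occurs.
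\begin{align}
&\cond{The interval of a marker beyond $l$ meets $[1,l/2]$.}\label{E1}\\
&\cond{The site $1$ lies in the interval of a marker of some level $j$ with $n_j>l/4$.}\label{E2}\\
&\cond{The site $1$ lies in the interval of a marker of some level $j$ with $n_j\le l/4$, and no station of level $j$ ends in $(l/4,l/2]$.}\label{E3}
\end{align}
Indeed, outside \eqref{E1} the stations ending in $[1,l/2]$ are the same for both rules. Outside \eqref{E2} and \eqref{E3}, a station containing the site $1$ and its successor are among these.

Each of \eqref{E1} and \eqref{E2} has probability at most $\sum_{n_j>l/4}n_jp_j\le1/l$. In \eqref{E3} the marker lies in $[1,l/4]$, so for fixed $j$ the two conditions are independent. By Lemma \ref{LemPath} and \eqref{small}, the probability of \eqref{E3} is at most
\[
\sum_jn_jp_j\min\left(1,\frac{44}{lp_j}\right)\le\frac{44\lambda(l)}l.
\]

The length of a cell has mean at most $3$ and geometric tails. So, outside a subset of $F$ whose measure is exponentially small in $l$, the first $l$ cells occupy fewer than $4l$ digits. Outside an exponentially small subset of $\T$, one of $x_{4l+1},\dots,x_{5l}$ is zero. In that case the first $5l$ digits decide which of the points $x,\sigma(x),\dots,\sigma^{4l-1}(x)$ lie in $F$. It follows that $m$ agrees with a bounded function of $x_1,\dots,x_{5l}$ outside a set of measure $O(\lambda(l)/l)$. On $\T$, this function is a step function with at most $2N^{5l}$ jumps. Hence
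\begin{equation}\label{est}
\omega_m(h)=O\bigl(\lambda(l)/l+N^{5l}h\bigr).
\end{equation}
Taking for $l$ the largest multiple of $4$ with $N^{10l}\le1/h$, we obtain \eqref{mod}.

\emph{The finite-dimensional case.} Here there are channels $\Delta:Q_*\to\B(D_d)$ and $\Gamma:\B(D_d)\to Q_*$ with $\Gamma\Delta=\mathrm{id}$. The relations \eqref{lim} hold for the constant sequences $\Delta$, $\Gamma$ and $\Phi=\Delta\Gamma$. Use a single level, with a single port and the channel $\Theta=\Phi\circ\Dec$. Let $C_j$ now be the $j$'th station, and let its target be the port of $C_{j+1}$.

Every path contains $C_j$ for large $j$, so Lemma \ref{LemCarry} and the computation of the commutant apply as before. The shift $T$ may renumber the stations, but \eqref{P2} is unaffected because $\Gamma$ does not depend on $j$. Whether a station ends at a given site is now decided by boundedly many $g_r$, and this event has positive probability. So \eqref{E1}--\eqref{E3} have exponentially small probability. The term $\lambda(l)/l$ in \eqref{est} is replaced by an exponentially small one, and the same choice of $l$ gives $\omega_m(h)=O(h^c)$.
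\end{proof}

\section{Classification of representations up to automorphisms of $\ON$}\label{Auto}

It remains to pass from the commutant to the representation. Results of this kind go back to Powers' theorem for UHF algebras \cite{Pow67}. Irreducible representations are treated in \cite{BrKi00} and \cite{KOS03}, and type III factor representations of a class of algebras containing $\ON$ in \cite{FKK03}. Giordano and Ng extended the latter work to all simple separable nuclear $C^*$-algebras \cite{GiNg12}. We claim no novelty for the next theorem, but we include a proof of the form we need, with no restriction on the type.

\begin{theorem}\label{ThmAut}
Let $\pi_1$ and $\pi_2$ be representations of $\ON$ with isomorphic commutants, and let $\varepsilon>0$. There is an automorphism $\theta$, with $\|\theta(s_i)-s_i\|<\varepsilon$ for all $i$, such that $\pi_1\circ\theta$ is unitarily equivalent to $\pi_2$.
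\end{theorem}

We will use the following uniqueness theorem, which originates with R\o rdam \cite{Ror93}.
\begin{equation}\label{Ror}
\cond{If $\mathcal A$ is a unital $C^*$-algebra with connected unitary group, then any two unital $*$-homomorphisms $\pi,\pi':\ON\to\mathcal A$ are approximately unitarily equivalent in the point-norm topology.}
\end{equation}
In this generality it is a case of \cite[Theorem B]{Gab24}, which says that unital, nuclear, full, strongly $\mathcal O_\infty$-stable maps with the same $KK_{\mathrm{nuc}}$-class are asymptotically unitarily equivalent. The maps $\pi$ and $\pi'$ have these properties because $\ON$ is nuclear, simple and $\mathcal O_\infty$-stable. They have the same class because a path from $1$ to the unitary $\sum_i\pi'(s_i)\pi(s_i)^*$ gives a homotopy between them. The statement \eqref{Ror} applies to von Neumann algebras, and by \cite{Cun81} to $\mathcal A=\ON$.

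Let $M\subset\B(\mathcal H)$ be a properly infinite von Neumann algebra, with $\mathcal H$ separable. Let $\mathcal R$ be the set of unital $*$-homomorphisms $\ON\to M$, with the topology of strong$^*$ convergence on the generators. For fixed $\pi\in\mathcal R$, the map $\pi'\mapsto\sum_i\pi'(s_i)\pi(s_i)^*$ identifies $\mathcal R$ with the unitary group $U(M)$ in the strong topology. So $\mathcal R$ is a Polish space. We write $d(\pi,\pi')=\max_i\|\pi(s_i)-\pi'(s_i)\|$.

\begin{lemma}\label{LemLoc}
Let $\pi\in\mathcal R$ and $\delta>0$, and let $\mathcal W$ be a strong neighbourhood of $1$ in $U(M)$. For every $\pi'$ in some neighbourhood of $\pi$, there is a $w\in\mathcal W$ with $d(\Ad w\circ\pi,\pi')<\delta$.
\end{lemma}

\begin{proof}
Write $S_i'=\pi'(s_i)$, let $\gamma(Y)=\sum_iS_i'YS_i^*$, and put $z=\frac1n\sum_{k<n}\gamma^k(1)$. Then $z$ is a contraction in $M$ and $\|\gamma(z)-z\|\le2/n$. Since $\gamma(z)S_i=S_i'z$ and $S_i'^*\gamma(z)=zS_i^*$, we get
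\[
\|zS_i-S_i'z\|\le2/n,\qquad\|zS_i^*-S_i'^*z\|\le2/n.
\]
Consequently the unitary
\[
H=\begin{pmatrix}z&(1-zz^*)^{1/2}\\(1-z^*z)^{1/2}&-z^*\end{pmatrix}
\]
conjugates $\pi\oplus\pi'$ to within $\delta/5$ of $\pi'\oplus\pi$, for an $n$ depending only on $\delta$. Fix this $n$. As $\pi'\to\pi$ we have $z\to1$ strongly, and so $H(\xi\oplus0)\to\xi\oplus0$ for each $\xi\in\mathcal H$.

Since $M\cong M\bar\otimes\B(\ell^2)$, some member of $\mathcal R$ commutes with a unital type $\mathrm I_\infty$ subfactor of $M$. By \eqref{Ror}, there are such members arbitrarily close to $\pi$ in the metric $d$. The subfactor contains isometries $r_1,r_2$ with $r_1r_1^*+r_2r_2^*=1$ and with $r_1$ as close to $1$ as we wish in the strong$^*$ topology. The unitary $r=(r_1,r_2):\mathcal H\oplus\mathcal H\to\mathcal H$ can thus be chosen to conjugate $\pi\oplus\pi$ to within $\delta/5$ of $\pi$. Choose $r'$ in the same way for $\pi'$. By \eqref{Ror}, choose also $w_0\in U(M)$ with $d(\Ad w_0\circ\pi,\pi')<\delta/5$. Then
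\[
w=r'(1\oplus w_0)H(1\oplus w_0)r^*\in U(M)
\]
satisfies $d(\Ad w\circ\pi,\pi')<\delta$.

For $\xi$ in a given finite set, $r^*\xi$ is close to $\xi\oplus0$. This vector is fixed by $1\oplus w_0$ and nearly fixed by $H$, and $r'$ maps it close to $\xi$. Hence $w\in\mathcal W$ if $\pi'$ is close to $\pi$ and $r_1,r_1'$ are close to $1$.
\end{proof}

\begin{lemma}\label{LemKap}
Let $\pi,\pi'\in\mathcal R$, with $\pi(\ON)''=M$ and $d(\pi,\pi')<\delta$. Then $\pi'$ is a limit in $\mathcal R$ of maps $\pi\circ\theta$, where $\theta\in\Aut(\ON)$ and $d(\theta,\mathrm{id})<3N\delta$.
\end{lemma}

\begin{proof}
The unitary $\sum_j\pi'(s_j)\pi(s_j)^*$ is within $N\delta$ of $1$, so it equals $e^{ih}$ for a self-adjoint $h\in M$ with $\|h\|\le2N\delta$. By Kaplansky's density theorem there are self-adjoint $h_k\in\ON$ with $\|h_k\|\le2N\delta$ and $\pi(h_k)\to h$ strongly. Applying \eqref{Ror} to the endomorphisms $s_j\mapsto e^{ih_k}s_j$, we get inner automorphisms $\theta_k$ with $\|\theta_k(s_j)-e^{ih_k}s_j\|\to0$. Then $\pi\circ\theta_k\to\pi'$, and $d(\theta_k,\mathrm{id})<3N\delta$ for large $k$.
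\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{ThmAut}}]
The algebras $\pi_k(\ON)''$ are properly infinite and act on separable spaces. So the isomorphism between their commutants is spatial \cite[Section V.3]{Tak79}, and we may assume that $\pi_1(\ON)''=\pi_2(\ON)''=M$. The Polish group $\mathcal P=U(M)\times\Aut(\ON)$ acts continuously on $\mathcal R$ by
\[
(w,\theta)\pi=\Ad w\circ\pi\circ\theta^{-1}.
\]
By \eqref{Ror}, every orbit is dense. We now use a standard category argument; compare \cite{KeRo07}.

Let $\pi$ be $\pi_1$ or $\pi_2$. By Lemmas \ref{LemLoc} and \ref{LemKap}, for every neighbourhood $\mathcal N$ of the identity in $\mathcal P$, the set $\mathcal N\pi$ is dense in a neighbourhood of $\pi$. Suppose that the orbit of $\pi$ were covered by countably many closed nowhere dense sets. By Baire's theorem in $\mathcal P$, one of them would contain a translate of some $\mathcal N\pi$, which is impossible. So the orbit is not meagre.

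The orbit is analytic and so has the Baire property. Hence it is comeagre in some nonempty open set. The translates of this open set cover $\mathcal R$, so the orbit is comeagre in $\mathcal R$. The orbits of $\pi_1$ and $\pi_2$ therefore meet. Thus $\pi_1\circ\theta_0$ is unitarily equivalent to $\pi_2$ for some automorphism $\theta_0$. By \eqref{Ror} there is a unitary $u\in\ON$ with $d(\Ad u\circ\theta_0,\mathrm{id})<\varepsilon$, and we take $\theta=\Ad u\circ\theta_0$.
\end{proof}

We can now prove the results stated in the Introduction.

\begin{proof}[Proof of Theorem \textup{\ref{ThmA}} and Corollary \textup{\ref{CorA}}]
Let $\pi$ act on $\mathcal H$, and let $\alpha$ be as in \eqref{alpha}. Any pointwise $\sigma$-weak cluster point of $\frac1n\sum_{k<n}\alpha^k$ is a unital completely positive projection of $\B(\mathcal H)$ onto $Q=\pi(\ON)'$. So $Q$ is injective. Theorem \ref{ThmCons} and Proposition \ref{ProWav} give a wavelet filter system $m$ with $\pi_m(\ON)'\cong Q$, with the required supports and modulus of continuity. Theorem \ref{ThmAut} supplies $\theta$.

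The same two results give the statement on commutants in Corollary \ref{CorA}. A von Neumann algebra is injective if and only if its commutant is, so $\pi_m(\ON)''$ is always injective and properly infinite. Conversely, let $M$ be such an algebra on a separable space, and choose $m$ with $\pi_m(\ON)'\cong M'$. This isomorphism is spatial, as above, so $\pi_m(\ON)''\cong M$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{ThmB}}]
The implication \eqref{B3}$\Rightarrow$\eqref{B2} is clear, and \eqref{B2}$\Rightarrow$\eqref{B1} follows from Theorem \ref{ThmDini}.

\emph{Ad} \eqref{B1}$\Rightarrow$\eqref{B3}: The commutant of $\pi$ is finite-dimensional. Apply the last part of Theorem \ref{ThmCons}, then Proposition \ref{ProWav} and Theorem \ref{ThmAut}.
\end{proof}

\section{Concluding remarks}

Theorems \ref{ThmCons} and \ref{ThmAut} show that wavelet representations, taken up to unitary equivalence and automorphisms of $\ON$, correspond bijectively to the isomorphism classes of injective von Neumann algebras with separable predual. The commutant is a noncommutative Poisson boundary in the sense of \cite{Izu02}. From this viewpoint, Section \ref{Cons} realizes the boundary of a time-dependent chain of channels as the boundary of the single map \eqref{alpha}. For a classical link between time-dependent boundaries and hyperfinite algebras, see \cite{CoWo89}.

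Three questions are not settled here. We do not describe the wavelet representations up to unitary equivalence alone, and Proposition \ref{ProObs} shows that such a description must involve the particular generators. The filters \eqref{filt} are discontinuous, and we do not know whether Theorem \ref{ThmA} holds with continuous ones. Finally, we have not determined which commutants occur at the critical modulus $\omega_m(h)=O(1/\log(1/h))$.

\end{document}
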